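# A short proof that polynomial-time quantum term rewriting characterizes FBQP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chardonnet, Hainry, Péchoux and Vinet characterized FBQP by polynomial-time quantum term rewrite systems. Their proof relies on a call-merging theorem and on the completeness of Yamakami's function algebra. We give a direct proof that uses neither. In one direction, we weight each rewrite step by a variable $z$ and compile modulo a power of $z$. Parseval's identity shows that this truncation is exact. In the other direction, a clocked Turing machine applies gates to a list of qubits.

## 1. Introduction

**Previous work.** Quantum polynomial time has been characterized by a lambda calculus [6], a function algebra [2] and an imperative language [3]. Chardonnet, Hainry, Péchoux and Vinet [1] did the same for term rewriting. Their main theorem is

$$\{\!\!\{\mathtt{QTRS}(Poly)\}\!\!\}=\mathrm{FBQP}.$$

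It says that the circuits compiled from their polynomial-time systems compute exactly the functions in FBQP.

To my knowledge, theirs is the only proof. Its compiler invokes the call-merging theorem of Hainry, Péchoux and Silva [4], developed further in [5]. Its converse encodes Yamakami's algebra scheme by scheme. It then invokes his completeness theorem [2], which is proved by simulating quantum Turing machines.

**What is new.** We prove both directions from the definitions. We use no lemma of [1], and the only theorem we quote is Solovay–Kitaev. The conclusion is stronger: systems and circuits produce the same *states*, exactly in one direction and to any precision in the other.

The new idea concerns the time bound, which constrains only branches of nonzero amplitude. Other branches may run for exponentially long. The compiler of [1] removes them by simplifications such as deleting gates controlled by a wire in state $|0\rangle$, without saying how to detect such wires efficiently. We cut every branch off at the time bound, and Parseval's identity shows that nothing is lost.

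**Borrowed ideas.** Sharing a recursive call between branches comes from [3, 4], and we need only its simplest case. A classical machine driving a quantum tape is a standard model [7]. Encoding the circuit generator appears in [6] and, without a time bound, in the universality theorem of [1]. Grading executions by length is also standard; see [8] for recursive quantum programs.

**Scope.** The theorem in [1] relies on three tacit conventions, stated as (C1)–(C3) below. In particular, the wording of its definitions permits function calls inside sums, but its compiler assigns no circuit to such systems. We do not compile them either. Section 5 shows that compiling all of them efficiently would rule out quantum one-way permutations.

## 2. Definitions and statement

We restate the definitions of [1] in the language of linear algebra.

**Terms.** Types are built from $\mathtt{Qbit}$ and $\mathtt{nat}$ by products and lists. Terms are built from variables, function symbols, sums, scalar multiples, and the constructors $|0\rangle$, $|1\rangle$, $0$, $S$, $[\,]$, $::$ and pairing. Scalars, called *amplitudes*, may depend on variables of type $\mathtt{nat}$.

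All symbols are multilinear. A term therefore expands into a linear combination of *monomials*, which are terms without sums or scalars. A term without function symbols is *data*. A *basis value* is a closed data monomial. Its *shape* ("structure" in [1]) is obtained by blanking out its qubits. The basis values of a shape with $p$ blanks form the standard basis of $p$ qubits, read from left to right.

**Rewriting.** A system is a finite set of left-linear, non-overlapping rules $f(p_1,\dots,p_m)\to r$, where the patterns $p_i$ are data monomials. One step rewrites, in every monomial at once, the leftmost subterm $f(v_1,\dots,v_m)$ whose arguments are basis values. Basis values stay unchanged, and like terms are collected.

A *call* $c$ is a function symbol together with a shape for its tuple of arguments. Its *inputs* are the basis values of that shape. Its *rules* are those that match at least one input.

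A system belongs to $\mathtt{QTRS}(Poly)$ if it satisfies the following conditions.

- **(Q1) Typing.** Rules preserve types. A left-hand variable whose type contains $\mathtt{Qbit}$ occurs exactly once in each monomial on the right. A superposition $\sum_i\alpha_it_i$ has pairwise orthogonal summands and $\sum_i|\alpha_i|^2=1$, for all values of the variables. (Rewriting and typing are modulo the vector-space laws. We take right-hand sides in the form in which they are typed.)

- **(Q2) Structure and orthogonality.** The system terminates. The normal forms of a call $c$ on its inputs are nonzero, pairwise orthogonal combinations of basis values of one shape, $\mathrm{out}(c)$.

- **(Q3) Gates and control.** Each function symbol is a gate symbol or a control symbol. The right-hand sides of a *gate symbol* are data. For a *control symbol*, the rules of each call have the form
$$C[\,|j_1\rangle,\dots,|j_k\rangle\,]\to C'[\,|j_1\rangle,\dots,|j_k\rangle,t^j_1,\dots,t^j_m\,],\qquad j\in\{0,1\}^k.$$
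Here $k\ge0$, the contexts do not depend on $j$, and $C'$ consists of constructors. We call the rule indexed by $j$ *branch $j$*. (Every $j$ occurs because every input reduces. Any variables or further qubit constants of $C'$ are counted among the $t^j_i$.)

- **(Q4) Simple recursion.** Function symbols have ranks, and a rule for $f$ uses only $f$ and symbols of lower rank. In the right-hand sides of the rules of one call of $f$, all subterms headed by $f$ are the same term.

- **(Q5) Time.** The symbol $\mathtt{main}$ maps qubit lists to qubit lists and terminates in a number of steps polynomial in the size of its input.

The formal definition in [1] asks that gate symbols have closed right-hand sides, although its proofs also use open ones. We allow both in part (a) below and use only closed ones in part (b).

The three conventions are as follows.

- **(C1)** An amplitude $a(n_1,\dots,n_k)$ can be computed to $b$ bits in time polynomial in $b+\sum_i n_i$. Without a computability assumption the theorem is false (Section 5).
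- **(C2)** Orthogonality relates only terms whose values have the same shape. This is how [1, Appendix A] applies the definition.
- **(C3)** No function symbol occurs inside a sum in a right-hand side. The compiler of [1] has cases only for monomials and for gate symbols, so every system it compiles satisfies this.

Circuits are over $\{H,T,\mathrm{CNOT}\}$, with extra wires initialized to $|0\rangle$. A family $(C_n)$ is *uniform* if $C_n$ can be printed in time polynomial in $n$. It *computes* $F$ if, on each $x\in\{0,1\}^n$, measuring the first $m(n)$ wires gives $F(x)$ with probability at least $2/3$. Here $m(n)$ is computable in time polynomial in $n$. FBQP is the class of functions computed by uniform families.

Write $V_n\psi$ for the normal form of $\mathtt{main}$ on an $n$-qubit state $\psi$.

**Theorem.**

**(a)** *For every system in $\mathtt{QTRS}(Poly)$, one can construct in time $\mathrm{poly}(n,b)$ a circuit $C$ such that, up to a global phase,*
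$$\big\|C(\psi\otimes|0\cdots0\rangle)-V_n\psi\otimes|0\cdots0\rangle\big\|\le2^{-b}$$
*for every $n$-qubit unit vector $\psi$.*

**(b)** *For every uniform family $(C_n)$, some system in $\mathtt{QTRS}(Poly)$ satisfies $V_n\psi=C_n(\psi\otimes|0\cdots0\rangle)$ for all $n$ and $\psi$.*

**Corollary.** $\{\!\!\{\mathtt{QTRS}(Poly)\}\!\!\}=\mathrm{FBQP}$.

*Proof.* Compile by (a) with $b=10$. The resulting families are uniform, so they compute only functions in FBQP. Conversely, given $F\in\mathrm{FBQP}$, raise the success probability to $9/10$ by majority vote and apply (b). The circuits compiled from that system compute $F$. ∎

## 3. From systems to circuits

Fix a system. Constants in $O(\cdot)$ depend only on it.

### 3.1 Counting steps

A *path* from a closed monomial $t$ is obtained by rewriting, picking one monomial of the result, and repeating until a basis value is reached. Its amplitude is the product of the coefficients picked. Define

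$$\Phi(t)=\sum_{\text{paths from }t}\text{amplitude}\cdot z^{\text{length}}\cdot\text{final value},$$

and extend $\Phi$ linearly over $\mathbb C[z]$.

Rewriting is linear, so the coefficient of $z^i$ is the part of the state that becomes a value at step $i$. Hence, if $t$ terminates within $\tau$ steps, then $\Phi(t)$ is a polynomial of degree at most $\tau$. Its value at $z=1$ is the normal form.

For any symbol $g$, a path from $g(t_1,\dots,t_m)$ evaluates the arguments in turn and then applies $g$. Lengths add and amplitudes multiply, so

$$\Phi\big(g(t_1,\dots,t_m)\big)=\Phi\big(g(\Phi(t_1),\dots,\Phi(t_m))\big).\tag{1}$$

Consider a rule of a call $c$. Matching gives each variable a shape. Working upwards through the right-hand side gives every subterm a shape: the summands of a sum have equal shapes by (C2), and each occurrence of a function symbol determines a call $c'$ and receives the shape $\mathrm{out}(c')$. These calls $c'$ are the *callees* of $c$.

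By (1) at $z=1$, the whole right-hand side receives the shape of its normal form, which is $\mathrm{out}(c)$. Induction on length now shows that every path from an input of $c$ ends in shape $\mathrm{out}(c)$. Thus $\Phi$ defines a matrix polynomial $U_c(z)$ from the input qubits of $c$ to its output qubits. Let $q(c)$ be the number of output qubits.

Move the control qubits to the front of the input and of the output. Then (Q3), (C3) and (1) give

$$U_c(z)=z\sum_{j\in\{0,1\}^k}|j\rangle\langle j|\otimes B_j(z)A_j.\tag{2}$$

Here $A_j$ builds the maximal data subterms of $t^j_1,\dots,t^j_m$ and absorbs any remaining scalars. The matrix $B_j(z)$ is a product of factors $I\otimes U_{c'}(z)\otimes I$, one for each callee occurrence in branch $j$.

A gate symbol also satisfies (2). We regard all its matching rules as a single branch, with $k=0$ and $B_j=I$.

**Lemma 1.** *Every callee satisfies $q(c')\le q(c)$. Every $A_j$ is an isometry, and $U_c(z)$ is an isometry whenever $|z|=1$.*

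*Proof.* Each $U_{c'}(1)$ is injective by (Q2), so the number of qubits never decreases along the product $B_j$. Hence $q(c')\le q(c)-k$.

Let $\ell(c)$ be the least length of a path from an input of $c$. It is finite because $U_c(1)\ne0$. If $k=0$, each such path properly contains a path of every callee, so $\ell(c')<\ell(c)$. We may therefore use lexicographic induction on $(q(c),\ell(c))$.

By induction, $B_j(z)$ is an isometry for $|z|=1$. The columns of $A_j$ are unit vectors, because by (Q1) they are built from basis vectors by tensor products, phases and normalized orthogonal sums. They are pairwise orthogonal, because their images under the isometry $B_j(1)$ are orthogonal by (Q2). So $A_j$ is an isometry, and (2) finishes the proof. ∎

**Lemma 2.** *Up to permutations of the input and output wires, $A_j=G\otimes I$, where $G$ is an isometry with $O(1)$ input and output qubits.*

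*Proof.* The map $A_j$ is given by $O(1)$ patterns and data monomials. On any input shape matched by these patterns, all the monomials have the same output shape, by (C2) and (Q2).

Let $h$ exceed the depth of every left-hand side and every type. Call an input qubit *deep* if it lies in a list-typed subterm $L$ rooted at depth greater than $h$. Any other qubit has only pairs as ancestors below depth $h$. Its depth is thus at most $2h+1$, so there are $O(1)$ such qubits.

A list $L$ as above lies inside the value of a variable, and each monomial moves it intact to one output position. Now append an element to $L$. The same patterns match, and each monomial's output shape changes only at the end of its copy of $L$. The output shapes agree both before and after this change, so all monomials put $L$ in the same position.

Thus a deep qubit is tested by no pattern and is sent to the same wire by every monomial. The deep qubits give the factor $I$. Each monomial adds only $O(1)$ qubits to the others. ∎

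Extend $G$ to a unitary by Gram–Schmidt. Then $A_j$ is implemented, on an input padded with zeros, by swaps and one gate on $O(1)$ wires.

### 3.2 Compiling modulo $z^d$

We temporarily allow more general circuits. A gate is a unitary on $O(1)$ wires, a constant phase, or a scalar $z^e$. It may carry a *guard*: a Boolean formula in the other wires, which must hold for the gate to act. Guarding a whole circuit does not change its number of gates.

Such a circuit denotes a matrix polynomial $W(z)$ that is unitary for $|z|=1$. It *implements $U$ modulo $z^d$* if

$$W(z)(\psi\otimes|0\cdots0\rangle)\equiv U(z)\psi\pmod{z^d}\qquad\text{for all }\psi.$$

Let $c_0$ be the call of $\mathtt{main}$ on $n$ qubits. By (Q5), it terminates on its inputs within $\tau=\mathrm{poly}(n)$ steps.

**Lemma 3.** *A circuit on $q(c_0)$ wires that implements $U_{c_0}$ modulo $z^{\tau+1}$ can be constructed in polynomial time.*

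*Proof.* We define a procedure $\mathrm{Compile}(c,d)$ with two possible outcomes. Either it returns $\bot$, and then $U_c\equiv0\pmod{z^d}$. Or it returns $\mathrm{out}(c)$ and a circuit on $q(c)$ wires implementing $U_c$ modulo $z^d$.

1. If $d=0$, return $\bot$.

2. In each branch, run $\mathrm{Compile}(c',d-1)$ on the callees from the bottom up. The returned shapes determine the later callees. Drop the branch at the first $\bot$. By (Q4), at most one callee $c^*$ has the same symbol as $c$; compile it only once. If all branches are dropped, return $\bot$. Otherwise any surviving branch gives $\mathrm{out}(c)$.

3. Let a surviving branch $j$ contain $m_j\ge0$ occurrences of the recursive term. They are equal terms, so none is nested in another. Therefore
$$B_jA_j=F_j\,\big(U_{c^*}^{\otimes m_j}\otimes I\big)\,E_j,$$
where $E_j$ and $F_j$ are composed of $A_j$, wire permutations and callees of lower rank. Choose $\max_jm_j$ disjoint blocks of $q(c^*)$ non-control wires. Between the input and output permutations of (2), emit the following in order:

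   - for each surviving $j$, guarded by "control $=j$", the circuit for $E_j$, leaving the zero-padded arguments of the $i$-th occurrence in block $i$;
   - for each $i$, the circuit for $c^*$ on block $i$, guarded by "the control is a surviving $j$ with $m_j\ge i$";
   - for each surviving $j$, guarded by "control $=j$", the circuit for $F_j$;
   - for each dropped $j$, guarded by "control $=j$", the scalar $z^{d-1}$;
   - the scalar $z$.

4. If $q(c)=0$, the circuit denotes a scalar $\lambda z^e$; return $\bot$ if $e\ge d$. In all other cases return $\mathrm{out}(c)$ and the circuit.

*Correctness.* There are enough zero wires, since the number of qubits never decreases along a branch. By induction on $d$, the circuit before the final scalar implements $B_jA_j$ modulo $z^{d-1}$ when the control is $j$. For a dropped branch this holds because both sides vanish modulo $z^{d-1}$. Multiplying by $z$ gives (2) modulo $z^d$. The same congruences justify each return of $\bot$.

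Since $U_{c_0}$ is nonzero and has degree at most $\tau$, $\mathrm{Compile}(c_0,\tau+1)$ returns a circuit.

*Number of invocations.* The tree of invocations has depth at most $\tau+1$. Each node has at most one child with the same symbol and $O(1)$ children of lower rank. There are $O(1)$ ranks, so the tree has polynomial size. Store shapes with shared subterms. Each invocation then creates $O(1)$ new nodes, so all stored shapes, including numerals, have polynomial size.

*Circuit size.* Some path from $c_0$ has length at most $\tau$, and by (Q1) each step adds $O(1)$ qubits. By Lemma 1, some $N=O(n+\tau)$ therefore bounds both $\tau+2$ and every $q(c)$ encountered.

Let $s_\rho$ be the largest number of gates returned for a symbol of rank at most $\rho$, with $s_{-1}=0$. From an invocation of rank $\rho$, follow the chain of at most $N$ invocations with the same symbol. Each circuit in the chain consists of $O(s_{\rho-1}+N)$ gates and $O(1)$ copies of the next circuit, placed on disjoint blocks.

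By disjointness, a circuit in the chain that has at least one wire occurs at most $N$ times in total. The first circuit without wires, if there is one, occurs $O(N)$ times. It has $O(N)$ gates by step 4, since each invocation within it contributes one phase and one factor $z$. Hence

$$s_\rho=O\big(N^2(s_{\rho-1}+N)\big),$$

which is polynomial. Each guard is a conjunction of at most $N$ conditions on $O(1)$ wires. The whole construction thus takes polynomial time. ∎

### 3.3 The truncation is exact

*Proof of Theorem (a).* Let $W$ be the circuit of Lemma 3. For $x\in\{0,1\}^n$, write

$$W(z)\,|x,0\cdots0\rangle=\sum_iw_iz^i,\qquad U_{c_0}(z)\,|x\rangle=\sum_{i\le\tau}u_iz^i.$$

Both are unit vectors for $|z|=1$, the first because $W(z)$ is unitary and the second by Lemma 1. Averaging their squared norms over the unit circle gives Parseval's identity:

$$\sum_i\|w_i\|^2=1=\sum_{i\le\tau}\|u_i\|^2.$$

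Lemma 3 says that $w_i=u_i$ for $i\le\tau$. Hence $w_i=0$ for $i>\tau$, and the two polynomials are equal. Setting $z=1$ gives

$$W(1)(\psi\otimes|0\cdots0\rangle)=V_n\psi\qquad\text{for all }\psi.$$

It remains to use standard gates. For each gate of $W(1)$, compute its guard into a scratch wire with NOT and Toffoli gates, apply the gate controlled by that wire, and uncompute the guard. This yields $M=\mathrm{poly}(n)$ gates on $O(1)$ wires each. Their entries are efficiently computable by (C1).

The Solovay–Kitaev theorem [9] states that such a gate can be approximated within $\varepsilon$ in operator norm, up to phase, by a circuit over $\{H,T,\mathrm{CNOT}\}$. This circuit is found from the entries in time polynomial in $\log(1/\varepsilon)$. Errors add, so $\varepsilon=2^{-b}/M$ suffices. ∎

## 4. From circuits to systems

*Proof of Theorem (b).* Define gate symbols $\mathtt H$, $\mathtt T$ and $\mathtt X$ (NOT) by their values on $|0\rangle$ and $|1\rangle$. Define six *instructions* on qubit lists:

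$$\begin{aligned}
\mathtt{new}(l)&\to|0\rangle::l\\
\mathtt h(q::l)&\to\mathtt H(q)::l\\
\mathtt t(q::l)&\to\mathtt T(q)::l\\
\mathtt{cx}(|0\rangle::q::l)&\to|0\rangle::q::l\\
\mathtt{cx}(|1\rangle::q::l)&\to|1\rangle::\mathtt X(q)::l\\
\mathtt{swap}(q::q'::l)&\to q'::q::l\\
\mathtt{rot}(q::q'::l)&\to q'::\mathtt{rot}(q::l).
\end{aligned}$$

Add identity rules for the patterns $[\,]$ and $q::[\,]$ wherever they are not yet matched.

Rotations and swaps produce any permutation of the list with polynomially many instructions. So there are a one-tape Turing machine and a constant $e$ with the following property. On input $0^{n+2}$, the machine halts within $(n+2)^e$ moves and emits at most one instruction per move. The emitted instructions take $\psi$ to $C_n(\psi\otimes|0\cdots0\rangle)$.

Encode a configuration as $(s,L,R,l)$. The numeral $s$ is the state, initially $0$. The lists of numerals $L,R$ are the two halves of the tape, and $l$ is the qubit list. A move emitting the instruction $o$ is a rule

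$$\mathtt{step}((s,L,R,l))\to(s',L',R',o(l))$$

whose pattern inspects only $s$ and the heads of $L$ and $R$. Omit $o$ if nothing is emitted.

Make $\mathtt{step}$ the identity on halted configurations and invalid codes. Finitely many non-overlapping rules suffice. For a large constant $K$, split each inspected numeral into the cases $0,\dots,S^{K-1}(0),S^K(x)$, and each tape half into empty and nonempty.

Finally add a clock, with $0\le i<e$:

$$\begin{aligned}
\mathtt{main}(l)&\to\mathtt{start}(\mathtt{len}(l))\\
\mathtt{len}([\,])&\to(0::0::[\,],\,[\,])\\
\mathtt{len}(q::l)&\to\mathtt{inc}(q,\mathtt{len}(l))\\
\mathtt{inc}(q,(u,l))&\to(0::u,\,q::l)\\
\mathtt{start}((u,l))&\to\mathtt{end}(\mathtt{loop}_e(u,u,(0,[\,],u,l)))\\
\mathtt{loop}_0(v,u,y)&\to\mathtt{step}(y)\\
\mathtt{loop}_{i+1}([\,],u,y)&\to y\\
\mathtt{loop}_{i+1}(a::v,u,y)&\to\mathtt{loop}_{i+1}(v,u,\mathtt{loop}_i(u,u,y))\\
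\mathtt{end}((s,L,R,l))&\to l.
\end{aligned}$$

The symbol $\mathtt{len}$ pairs its input with a list $u$ of $n+2$ zeros. By induction, $\mathtt{loop}_i(u,u,y)$ applies $\mathtt{step}$ exactly $(n+2)^i$ times. So $\mathtt{main}$ produces the required state. We check the five conditions.

- **(Q1)** Each quantum variable is used exactly once. The only amplitudes are those of $\mathtt H$ and $\mathtt T$, so (C1) and (C3) also hold.
- **(Q2)** The patterns are exhaustive, and every recursive call shortens its first argument. So the system terminates, and well-typed calls reach values. On a fixed input shape, each symbol performs a fixed sequence of gates, permutations and insertions of $|0\rangle$. It is therefore an isometry with a fixed output shape.
- **(Q3)** The symbols $\mathtt H,\mathtt T,\mathtt X$ have closed data as right-hand sides. The two displayed rules for $\mathtt{cx}$ form a control with $k=1$. Every other call has a single rule, which is a control with $k=0$.
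- **(Q4)** There is no mutual recursion, and the rules of each call contain at most one recursive occurrence.
- **(Q5)** The qubit list never has more than $n+(n+2)^e$ entries, and each instruction takes at most linearly many steps in its length. All paths therefore have polynomial length, which also bounds the time on superposed inputs. ∎

## 5. Why (C1) and (C3) cannot simply be dropped

This section is not used in the proof.

**Amplitudes.** The need to restrict amplitudes is well known [10]. Let $a(n)=-1$ on an undecidable set and $a(n)=1$ elsewhere, and take the rules

$$g(n,|0\rangle,l)\to|0\rangle::l,\qquad g(n,|1\rangle,l)\to|1\rangle::(a(n)\cdot l).$$

With $n$ the length of $l$, the first qubit of $\mathtt h(g(n,\mathtt H(|0\rangle),l))$ decides that set.

**Calls inside sums.** These allow a form of postselection.

**Proposition.** *Drop (C3). For every length-preserving polynomial-time bijection $\pi$ of $\{0,1\}^*$, some system satisfying the remaining conditions computes $\pi^{-1}$ with certainty.*

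*Proof.* The construction of Section 4 also works with an extra unary parameter on the tape. It gives a polynomial-time symbol with

$$\mathtt{prep}(K,|y\rangle)\to^*2^{-n/2}\sum_{x\in\{0,1\}^n}|x\rangle|y\rangle|+\rangle^{\otimes K}|y\oplus\pi(x)\rangle,\qquad n=|y|.$$

It also gives a symbol $\mathtt Z(k,l)$ that applies the Pauli gate $Z$ to the $(k+1)$-th qubit from the right, if there is one. Add the rules

$$\begin{aligned}
f(0,k,l)&\to\mathtt{prep}(k,l),\\
f(S(i),k,l)&\to\tfrac1{\sqrt2}\,f(i,S(k),l)+\tfrac1{\sqrt2}\,\mathtt Z(k,f(i,S(k),l)).
\end{aligned}$$

We have $(I+Z)/\sqrt2=\sqrt2\,|0\rangle\langle0|$. By induction, $f(i,k,l)$ is $2^{i/2}$ times the state $\mathtt{prep}(i+k,l)$ with qubits $k+1,\dots,k+i$ from the right projected onto $|0\rangle$.

For every $n$-qubit input state, the last $n+K$ qubits of $\mathtt{prep}(K,l)$ are uniformly distributed. So each projection acts on an unbiased qubit. The two summands are therefore orthogonal, and $f$ is an isometry on each shape.

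Each call of $f$ has one rule, one output shape and at most one distinct recursive term. All paths have polynomial length. So (Q1)–(Q5) hold when $\mathtt{main}$ computes the length $n$ of its input $l$ and calls $f(n,0,l)$. On $|y\rangle$, the result is $|\pi^{-1}(y)\rangle|y\rangle|+\rangle^{\otimes n}|0^n\rangle$. ∎
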